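\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[rm,bf,tiny,center]{titlesec}
\titlelabel{\thetitle.\enspace}
\usepackage{geometry}
\newtheorem{num}{}[section]
\newcommand{\st}[1]{\textnormal{\textbf{#1.}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\stmod}{\underline{\operatorname{mod}}\,}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\repdim}{repdim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\large\textbf{Abelian $p$-groups and blocks of small representation dimension}}
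\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The modular group algebra of an abelian $p$-group of rank $r$ has representation dimension at least $r+1$. We show that equality holds precisely for the cyclic groups, the groups $(\ZZ/2)^{r-1}\times\ZZ/2^m$ and $(\ZZ/3)^2$. We also determine which blocks with abelian defect groups have representation dimension three. The main upper bound comes from a lattice of ideals whose endomorphism algebra, like a 1-quasi-hereditary algebra, is controlled by a partial order.
\end{abstract}

\begin{center}
\textbf{Introduction}
\end{center}

Auslander \cite{Au} defined the representation dimension $\repdim\Lambda$ of a finite dimensional algebra as the least global dimension of the endomorphism algebra of a generator-cogenerator. It is at most two exactly when $\Lambda$ has finite representation type. Larger values are hard to compute, even for the group algebra $KP$ of an abelian $p$-group $P$ in characteristic $p$. If $P$ has rank $r\geq1$, then
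\[
r+1\ \leq\ \repdim KP\ \leq\ 2r .
\]
The lower bound is due to Rouquier \cite{R2} for $p=2$ and to Oppermann \cite{O1} in general. For the upper bound see Bergh and Oppermann \cite{BO}.

The value $r+1$ is attained by the cyclic groups, by $(\ZZ/2)^r$ (see \cite{R2}) and by $\ZZ/2\times\ZZ/2^m$ (Holm and Hu \cite{HH}). To our knowledge no further exact values for abelian groups have been published. In particular, it has been open for which groups the lower bound is the true value, the smallest undecided group being $(\ZZ/3)^2$. This paper answers that question.

Our starting point is the structure of 1-quasi-hereditary algebras, found by Pu\v{c}inskait\.{e} \cite{P1}. Over such an algebra all indecomposable projectives lie inside one projective-injective module. This module has a basis, given by paths which first increase and then decrease, that is compatible with all these submodules. Their sums and intersections can therefore be read off the partial order. Algebras of this kind arise as endomorphism algebras of sums of principal ideals of a local self-injective algebra (see \cite{DHM}, \cite{P2}).

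We use instead all ideals which are sums of homogeneous components. The standard modules are then in general no longer multiplicity free, but the compatible decomposition survives. It bounds the global dimension in terms of numbers of minimal elements, and this gives the first part of the following result. The second part needs a generator that also contains modules which are not ideals.

\medskip
\noindent\textbf{Theorem A.} \textit{Let $K$ be an algebraically closed field.
\begin{itemize}
\item[(1)] Let $E$ be a commutative local self-injective graded $K$-algebra, generated in degree one, with socle in degree $k$. Then for every $b\geq2$
\[
\repdim\big(K[x]/(x^b)\otimes E\big)\leq k+2 .
\]
\item[(2)] $\repdim K[x,y]/(x^3,y^3)=3$.
\end{itemize}}

The theorem of Holm and Hu is the case $k=1$ of (1). Auslander's bound for the algebra in (1) is its Loewy length $k+b$. Together with a lower bound for the remaining groups, Theorem A leads to the classification.

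\medskip
\noindent\textbf{Theorem B.} \textit{Let $K$ be algebraically closed of characteristic $p$.
\begin{itemize}
\item[(1)] Let $P$ be an abelian $p$-group of rank $r\geq1$. Then $\repdim KP=r+1$ if and only if $P$ is cyclic, or $P\cong(\ZZ/2)^{r-1}\times\ZZ/2^m$ for some $m\geq1$, or $P\cong(\ZZ/3)^2$.
\item[(2)] A block of a finite group algebra over $K$ with abelian defect group $D$ has representation dimension three if and only if $D\cong\ZZ/2\times\ZZ/2^m$ for some $m\geq1$, or $D\cong(\ZZ/3)^2$.
\end{itemize}}

Section 1 fixes the notation and lists the general facts that we need.

In Section 2 we attach a generator to a partially ordered set of degrees and describe the projective modules over its endomorphism algebra. In Section 3 we resolve the simple modules and obtain Theorem A (1).

Section 4 contains the proof of Theorem A (2).

In Section 5 we show that the other abelian groups have larger representation dimension. The argument combines Oppermann's use of families of modules \cite{O2} with the Koszul objects of Bergh, Iyengar, Krause and Oppermann \cite{BIKO}.

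Theorem B is deduced in Section 6.

\section{Preliminaries}
{\small The field $K$ is algebraically closed and $\otimes=\otimes_K$. In this section $\Lambda$ is a finite dimensional self-injective $K$-algebra which is not semisimple, and $\Lambda$-modules are finite dimensional.}

\medskip
Let $M$ be a generator (hence a cogenerator) and let $\MM=\add M$. We view modules over $A=\End_\Lambda(M)^{op}$ as contravariant functors on $\MM$. An indecomposable $X\in\MM$ gives the projective module $\Hom(-,X)$ with simple top $S(X)$.

A map $M_0\to Y$ with $M_0\in\MM$ is an \textit{approximation} if every map from $\MM$ to $Y$ factors through it. We call $Y$ \textit{resolvable} if it has an approximation whose kernel lies in $\MM$. A \textit{sink map} for an indecomposable $X\in\MM$ is a map $M_0\to X$ in $\MM$ which is not a split epimorphism, and through which every non-isomorphism from an indecomposable object of $\MM$ to $X$ factors.

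\begin{num}\st{Remark} \normalfont
We have $\gldim A\leq3$ if and only if $\pd\Hom(-,Y)\leq1$ for all modules $Y$, that is, if and only if all modules are resolvable (see \cite{Au}). It suffices to know this for the kernel $L$ of one sink map for each indecomposable $X\in\MM$, because of the exact sequence
\[
0\to\Hom(-,L)\to\Hom(-,M_0)\to\Hom(-,X)\to S(X)\to0 .
\]
\label{sink}\end{num}

For an object $G$ of the stable category $\stmod\Lambda$, let $\langle G\rangle_d$ consist of the summands of objects built in $d$ layers from finite sums of shifts of $G$. The number $\dim\stmod\Lambda$ is the least $d$ such that $\langle G\rangle_{d+1}=\stmod\Lambda$ for some $G$. By \cite[Proposition 3.7]{R2},
\[
\repdim\Lambda\geq\dim\stmod\Lambda+2. \tag{$\ast$}
\]
A map $\theta$ in $D^b(\operatorname{mod}\Lambda)$ is a \textit{$G$-ghost} if $\Hom(G,\theta[i])=0$ for all $i\gg0$. Morphism spaces in the derived and in the stable category agree in large degrees. Hence the ghost lemma of \cite[Section 3]{BIKO} takes the following form.

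\begin{num}\st{Lemma} If a composite of $d$ $G$-ghosts is not an $X$-ghost, then the image of $X$ in $\stmod\Lambda$ does not belong to $\langle G\rangle_d$.
\label{ghost}\end{num}

\section{Projective indecomposables and their intersections}
{\small In this section and the next, $C$ is a tensor product of $n$ commutative local self-injective graded algebras. Each factor is generated in degree one, and their socles lie in degrees $\sigma_1,\dots,\sigma_n$. We construct a generator for $C$ and decompose all projective modules over its endomorphism algebra simultaneously.}

\medskip
The algebra $C$ is $\NN^n$-graded. Its non-zero components $C_g$ are indexed by the box $\Sigma=\{g\in\NN^n\mid g\leq\sigma\}$, which we order componentwise. For $0\neq u\in C_d$ and $g\in\Sigma$ we have
\[
uC_g\neq0\quad\Longleftrightarrow\quad d+g\in\Sigma . \tag{$\ast\ast$}
\]
Indeed, $uC_{\sigma-d}\neq0$ because $C$ has simple socle $C_\sigma$, and $C_{\sigma-d}=C_gC_{\sigma-d-g}$ whenever $d+g\leq\sigma$.

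An \textit{upset} is a subset $U\subseteq\Sigma$ which is closed under passing to larger elements of $\Sigma$. It defines the ideal $C_U=\bigoplus_{g\in U}C_g$. For $d\in\NN^n$ we put
\[
U[d]=(U+d)\cap\Sigma .
\]
This is an upset contained in $U$, and $U[d][e]=U[d+e]$. Our generator is
\[
M=\bigoplus_{U\neq\emptyset}C_U .
\]
We write $P(U)=\Hom(-,C_U)$, so that $P(\emptyset)=0$, and $S(U)=S(C_U)$. The value of a functor $F$ at $C_V$ is written $F(V)$. Every $P(U)$ is a submodule of $P(\Sigma)$.

\begin{num}\st{Lemma} For upsets $U,V$, multiplication gives an isomorphism
\[
P(U)(V)=\Hom_C(C_V,C_U)\cong\bigoplus_{d\,:\ \emptyset\neq V[d]\subseteq U}C_d .
\]
The modules $C_U$ with $U\neq\emptyset$ are indecomposable and pairwise non-isomorphic.
\label{basis}\end{num}

\textit{Proof.} Since $C$ is self-injective, every map $C_V\to C$ is multiplication by an element of $C$. Thus $\Hom(C_V,C_U)=(C_U:C_V)/(0:C_V)$, and both ideals are homogeneous. By $(\ast\ast)$, for $0\neq u\in C_d$ the non-zero components of $uC_V$ lie exactly in the degrees $V[d]$. This gives the formula.

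Non-zero ideals have simple socle, so they are indecomposable. An injective map between them is multiplication by a unit, so isomorphic ideals are equal. \hfill$\Box$

\begin{num}\st{Remark} \normalfont
Order the non-empty upsets by reverse inclusion. A map from the summand $C_d$ factors as $C_V\to C_{V[d]}\hookrightarrow C_U$, and the vertex $V[d]$ lies above both $V$ and $U$. These maps take the place of the paths $p(j,i,k)$ in \cite[Theorem 3.2]{P1}, with $V[d]$ in the role of the highest vertex $i$. The next lemma corresponds to the description of sums and intersections of projectives in \cite[Section 3]{P1}. Koszul complexes of this shape are also used for representations of posets, see \cite{CGRST}.
\end{num}

Let $W$ be an upset and let $T$ be a non-empty set of minimal elements of $W$. We define
\[
Q(W,T)=P(W)\Big/\sum_{t\in T}P(W\setminus\{t\}).
\]

\begin{num}\st{Lemma} We have $Q(W,T)(V)=\bigoplus_{d\,:\ T\subseteq V[d]\subseteq W}C_d$ and $\pd Q(W,T)\leq|T|$.
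\label{koszul}\end{num}

\textit{Proof.} Consider the complex of projective modules whose term in degree $i$ is
\[
\bigoplus_{T'\subseteq T,\ |T'|=i}P(W\setminus T'),
\]
with alternating sums of inclusions as differentials. By \ref{basis}, its value at $V$ splits into summands indexed by those $d$ with $\emptyset\neq V[d]\subseteq W$. The space $C_d$ occurs in $P(W\setminus T')(V)$ exactly when $T'\subseteq T\setminus V[d]$. So the summand for $d$ is $C_d$ tensored with the augmented chain complex of the simplex on $T\setminus V[d]$. It is exact if this set is non-empty. Otherwise it is $C_d$, placed in degree zero. Hence the complex resolves $Q(W,T)$, and both claims follow. \hfill$\Box$

\section{The global dimension}
{\small We resolve each simple module by modules of the form $Q(W,T)$. The length of this resolution depends only on the degrees occurring in the minimal free resolution of $K$ over $C$.}

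\medskip
For a non-empty upset $U$, let $\min U$ be its set of minimal elements, and put
\[
h(U)=\max\{h\mid \Tor^C_h(K,K)_d\neq0\text{ for some $d$ such that $d\leq g$ for all }g\in U\}.
\]
This number is finite, since $\Tor_h^C(K,K)$ lives in total degrees at least $h$.

\begin{num}\st{Theorem} For every non-empty upset $U$ we have
\[
\pd S(U)\leq|\min U|+h(U).
\]
\label{gldim}\end{num}

For the proof we fix $U$ and attach to each $\NN^n$-graded $C$-module $N$ a functor $\Phi N$ on $\MM$. Put
\[
N'(V)=\bigoplus_{e\,:\ V[e]\subseteq U}N_e,\qquad
N''(V)=\bigoplus_{e\,:\ V[e]\subsetneq U}N_e,\qquad
\Phi N(V)=N'(V)/N''(V).
\]
Let $u\in C_d$ and $V_1[d]\subseteq V$. Then $V_1[d+e]\subseteq V[e]$ for all $e$. So multiplication by $u$ maps $N'(V)$ to $N'(V_1)$ and $N''(V)$ to $N''(V_1)$. If $V_1[d]=\emptyset$, it maps $N'(V)$ into $N''(V_1)$. In view of \ref{basis}, this makes $\Phi N$ a contravariant functor on $\MM$.

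\begin{num}\st{Lemma} The functor $\Phi$ is exact and $\Phi K=S(U)$. Let $C(-d)$ be the free module generated in degree $d$.
\begin{itemize}
\item[(1)] $\Phi\,C(-d)=0$ unless $d\leq g$ for all $g\in U$.
\item[(2)] If $d\leq g$ for all $g\in U$, then $\Phi\,C(-d)\cong Q(W,T)$ for some $W,T$ with $|T|=|\min U|$.
\end{itemize}
\label{phi}\end{num}

\textit{Proof.} The space $\Phi N(V)$ is the sum of the components $N_e$ with $V[e]=U$. This gives exactness, the formula for $\Phi K$, and
\[
\Phi\,C(-d)(V)=\bigoplus_{e\,:\ V[e][d]=U}C_e .
\]
Part (1) follows, since all elements of $V[e][d]$ are at least $d$. For (2) put
\[
W=\{g\in\Sigma\mid g+d\in U\text{ or }g+d\notin\Sigma\},\qquad T=\{g-d\mid g\in\min U\}.
\]
Then $W$ is an upset and $T$ consists of minimal elements of $W$. An upset $V'$ satisfies $V'[d]\subseteq U$ if and only if $V'\subseteq W$. It satisfies $V'[d]\supseteq U$ if and only if $T\subseteq V'$. Taking $V'=V[e]$ and comparing with \ref{koszul}, we see that $\Phi\,C(-d)$ and $Q(W,T)$ have the same values. On both, morphisms act by multiplication followed by projection. \hfill$\Box$

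\medskip
\textit{Proof of the theorem.} Apply $\Phi$ to the minimal graded free resolution of $K$. By \ref{phi} we obtain a resolution of $S(U)$ whose terms vanish beyond degree $h(U)$. By \ref{koszul} each term has projective dimension at most $|\min U|$. \hfill$\Box$

\medskip
We can now prove Theorem A (1).

\begin{num}\st{Corollary} Let $C=K[x]/(x^b)\otimes E$ be as in Theorem A (1). Then $\gldim\End_C(M)\leq k+2$.
\label{A1}\end{num}

\textit{Proof.} Here $\Sigma=[0,b-1]\times[0,k]$. Let $l$ be the smallest second coordinate of an element of $U$. Distinct minimal elements have distinct second coordinates, so $|\min U|\leq k+1-l$.

Over $K[x]/(x^b)$, the group $\Tor_h(K,K)$ lives in degrees at least $b$ for $h\geq2$. Over $E$ it lives in degrees at least $h$. A degree $d$ which lies below all of $U$ satisfies $d\leq(b-1,l)$. The K\"unneth formula therefore gives $h(U)\leq1+l$. By \ref{gldim} we get $\pd S(U)\leq k+2$. \hfill$\Box$

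\begin{num}\st{Remark} \normalfont
For $n=1$ the generator is the sum of the powers of the radical, and $|\min U|=1$. The estimate $h(U)\leq\sigma_1$ recovers Auslander's bound by the Loewy length.

Often the theorem gives more. Let $C$ be defined by a regular sequence of $r$ forms of the same degree $a\geq2$ in $r$ variables. Tate's resolution of $K$ has generators of homological degree $e+2j$ and internal degree $e+aj$, where $e\leq r$. Since $\sigma_1=r(a-1)$, only $j\leq r-1$ can contribute. Hence $\repdim C\leq3r-1$, whatever the value of $a$.
\label{powers}\end{num}

\section{The algebra $K[x,y]/(x^3,y^3)$}
{\small In this section $C=K[x,y]/(x^3,y^3)$, graded by total degree, with radical $\m$. Its components have dimensions $1,2,3,2,1$. We exhibit a generator with ten indecomposable summands and compute all sink maps. The characteristic of $K$ is arbitrary.}

\medskip
All modules below are graded and are taken up to shift. It is enough to test factorization properties on homogeneous maps. For a module $X$, let $X^+$ be the sum of all its components except the lowest one. A homogeneous map to $X$ is \textit{leading} if its image is not contained in $X^+$.

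Modules living in two adjacent degrees are representations of the Kronecker quiver. Let $N_{ab}$ be the indecomposable one with dimension vector $(a,b)$, for $|a-b|=1$. Thus
\[
N_{12}=C/\m^2,\qquad N_{23}=\m/\m^3,\qquad N_{32}=\m^2/\m^4,\qquad N_{21}=\m^3 .
\]
We use the following standard facts about the preprojective and preinjective Kronecker modules.
\begin{itemize}
\item[(K1)] No term of the sequence $N_{12},N_{23},N_{43},N_{32},N_{21},K$ has a leading map to an earlier term, and leading endomorphisms are scalars. The module $N_{23}$ generates $N_{43}$ and $N_{32}$.
\item[(K2)] There are almost split sequences of Kronecker modules
\[
0\to N_{43}\to N_{32}^{\oplus2}\xrightarrow{(x,y)}N_{21}\to0,\qquad 0\to N_{32}\to N_{21}^{\oplus2}\to K\to0 .
\]
\item[(K3)] In a sum of copies of $N_{23}$ and of the simple projective Kronecker module, every Kronecker submodule lies in $\add(N_{23}\oplus N_{12}\oplus K)$.
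\end{itemize}
Put
\[
H=\m/\m^4,\qquad \mu:H^{\oplus2}\to\m^2,\quad \mu(a,c)=xa+yc,\qquad Z=\mu^{-1}(\m^3).
\]
The lowest component of $Z$ is spanned by $z=(y,-x)$, and $Z^+=N_{32}^{\oplus2}$.

\begin{num}\st{Theorem} The module
\[
M=C\oplus\m\oplus\m^2\oplus H\oplus Z\oplus N_{12}\oplus N_{23}\oplus N_{32}\oplus N_{21}\oplus K
\]
satisfies $\gldim\End_C(M)\leq3$.
\label{33}\end{num}

Since $C$ has infinite representation type, this proves Theorem A (2). From now on $U$ denotes one of the ten listed summands, and $\overline U=U/\m^2U$. A map from $U$ to a Kronecker module factors through $\overline U$.

\begin{num}\st{Lemma}
\begin{itemize}
\item[(1)] $Z/Cz\cong N_{21}\oplus K^{\oplus2}$, where the first projection is induced by $\mu$. Moreover
\[
\overline C=N_{12},\qquad \overline{\m}=\overline H=N_{23},\qquad \overline{\m^2}=N_{32},\qquad \overline Z\cong N_{12}\oplus N_{21}\oplus K^{\oplus2}.
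\]
\item[(2)] A leading map $U\to X$ can exist only in the following cases:
\[
\begin{array}{c|c|c|c|c|c}
X & N_{12} & Z & \m & H & \m^2\\ \hline
U & C,Z,N_{12} & C,Z & C,\m & C,\m,H,Z & C,\m,H,Z,\m^2
\end{array}
\]
A leading map from $Z$ to $N_{12}$, $H$ or $Z$ is non-zero on $z$.
\item[(3)] Every leading endomorphism of $U$ is a scalar. In particular, $U$ is indecomposable.
\end{itemize}
\label{lead}\end{num}

\textit{Proof.} \textit{(1)} By $(\ast\ast)$ we have $Cz\cong C/\m^3$. So $Z/Cz$ has components of dimensions $4$ and $1$. The map $\mu$ induces a surjection $Z/Cz\to N_{21}$. Its kernel is spanned by the classes of $(x^2,0)$ and $(0,y^2)$. They lie in the socle and are independent modulo the radical, so they split off.

We have $\m^2Z=\m^2z$, and the image of $Cz$ in $\overline Z$ is $N_{12}$. Choose a vector space complement to this image in the middle degree. Together with the highest component it forms a complementary submodule, isomorphic to $Z/Cz$. We write $\pi:Z\to N_{12}$ for the resulting projection.

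\textit{(2)} The first column follows from (1) and (K1). For the second, compose with $\pi$ and note that $\m^2z\neq0$. By $(\ast\ast)$, no non-zero element of lowest degree in $\m$ is killed by $\m^3$, and none in $H$ or $\m^2$ is killed by $\m^2$. This gives the other columns, except that $U=\m^2$ must be excluded for $X=H$. A leading map $\m^2\to H$ would induce a leading map $N_{32}\to N_{23}$, contrary to (K1).

The last assertion holds because $N_{12}$ is the only summand of $\overline Z$ with a leading map to $N_{12}$ or $N_{23}$.

\textit{(3)} If $U\neq Z$, then $U$ is generated in its lowest degree, and we apply (K1) to $\overline U$. By (2), a leading endomorphism of $Z$ has degree zero. After subtracting a scalar it kills $z$. It then induces a degree zero map $N_{21}\oplus K^{\oplus2}\to N_{32}^{\oplus2}$, and this vanishes by (K1). \hfill$\Box$

\medskip
\textit{Proof of the theorem.} For each of the ten summands $X$ we have $X^+\in\MM$. We shall give a homogeneous map $\rho:Y\to X$ in $\MM$, not a split epimorphism, with the following property: modulo maps into $X^+$, every leading map $U\to X$ with $U\neq X$ factors through $\rho$. By \ref{lead} (3), $Y\oplus X^+\to X$ is then a sink map. Its kernel is isomorphic to $L=\rho^{-1}(X^+)$. By \ref{sink} it remains to show that $L$ is resolvable.

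For $X\neq C$ our map $\rho$ is onto the lowest component of $X$, so maps from $C$ need no attention. We shall also use this observation:
\begin{itemize}
\item[$(\dagger)$] Let $Y'\to L$ be bijective on the lowest components, with $Y',Y'^+,L^+\in\MM$. Suppose that every leading map $U\to L$ factors through $Y'$ modulo maps into $L^+$. Then $Y'\oplus L^+\to L$ is an approximation with kernel $Y'^+$, so $L$ is resolvable.
\end{itemize}

\textit{$X=C,\ \m,\ Z,\ N_{12}$.} Take $Y=0,\ C^{\oplus2},\ C,\ Z$ respectively. In the middle two cases $\rho$ maps the generators to a basis of the lowest component, and in the last case $\rho=\pi$. The required property follows from \ref{lead} (2). The kernels are $0,\ \m^{\oplus2},\ \m,\ Z^+$, and they lie in $\MM$.

\smallskip
\textit{$X=\m^2$.} Take $\rho=\mu$, so that $L=Z\in\MM$. Every map $H\to C$ is multiplication by an element of $\m$, and hence factors through $\mu$. A map $\m\to\m^2$ factors through $H$. A map $Z\to\m^2\subset C$ extends to $H^{\oplus2}$, because $C$ is injective. By \ref{lead} (2) this covers all cases.

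\smallskip
\textit{$X=H$.} Take $Y=\m\oplus Z^{\oplus2}$, mapping by the projection $\m\to H$ and the two coordinate maps $Z\to H$. The coordinate maps send $z$ to $y$ and $-x$. So the required property follows from \ref{lead} (2) and (K1).

We have $L^+=\m^2\oplus(Z^+)^{\oplus2}$. The lowest component of $L$ projects isomorphically onto that of $\m$ and onto that of $Z^{\oplus2}$. A leading map $U\to L$ thus gives leading maps to both $\m$ and $Z$, so $U=C$. Apply $(\dagger)$ with $Y'=C^{\oplus2}$.

\smallskip
\textit{$X=N_{23}$.} Take $Y=H\oplus N_{12}^{\oplus2}$, with both summands mapping onto $X$. Leading maps to $X$ come from summands $N_{12}$ or $N_{23}$ of $\overline U$. The former factor through $N_{12}^{\oplus2}$. The latter occur for $U=\m,H$ and factor through $H$.

We have $L^+=N_{32}\oplus K^{\oplus4}$. As before, a leading map $U\to L$ gives leading maps to both $H$ and $N_{12}$. Hence $U=C$, or $U=Z$ and the map is non-zero on $z$. The coordinate maps and $\pi$ provide a map $Z^{\oplus2}\to L$ which is bijective on the lowest components. Apply $(\dagger)$ with $Y'=Z^{\oplus2}$.

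\smallskip
\textit{$X=N_{32}$.} Let $N\to X$ be the evaluation map for a basis of the Kronecker morphisms $N_{23}\to X$. It is surjective by (K1). Take $Y=\m^2\oplus N$, with $\m^2\to X$ the projection. Leading maps from summands $N_{12}$ or $N_{23}$ of $\overline U$ factor through $N$. The only other case is $U=\m^2$.

Let $L'=L\cap(\m^3\oplus N)$. This is the direct sum of $\m^3$ and a submodule of $N$, so $L'\in\MM$ by (K3). The composite $H^{\oplus2}\xrightarrow{\mu}\m^2\to X$ factors through $N$, so $\mu$ lifts to a map $H^{\oplus2}\to L$. The kernel of $H^{\oplus2}\oplus L'\to L$ is $\mu^{-1}(\m^3)=Z$.

We claim that this map is an approximation. Given $U\to L$, its component $U\to\m^2$ is not an isomorphism. Otherwise the other component would induce a leading map $N_{32}\to N_{23}$. By the case $X=\m^2$, the first component factors through $\mu$ modulo maps into $\m^3$. Hence the given map factors through $H^{\oplus2}$ modulo maps into $L'$.

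\smallskip
\textit{$X=N_{21}$.} Take $Y=Z$ and $\rho=\mu|_Z$. By (K2), leading maps from summands $N_{12},N_{23},N_{32}$ of $\overline U$ factor through $Z^+$. The summand $N_{21}$ of $\overline Z$ contributes only the multiples of $\rho$.

The lowest component of $L$ is $Kz$. By (K2), $L^+\cong N_{43}\oplus K$, with $K$ in the upper degree. Let $Y_0\to L^+$ be the sum of the evaluation map from copies of $N_{23}$ and the inclusion of the upper component. It is an approximation by (K1), and its kernel $Y_1$ lies in $\MM$ by (K3).

Since $L$ is a proper submodule of $Z$, \ref{lead} shows that only $C$ has a leading map to $L$. So $C\oplus Y_0\to L$, with $1\mapsto z$, is an approximation. The map $\m\to L^+$, $c\mapsto cz$, lifts to $Y_0$. Therefore the kernel is isomorphic to $\m\oplus Y_1\in\MM$.

\smallskip
\textit{$X=K$.} Let $\psi_1,\psi_2:Z\to K$ be the projections onto the two simple summands of $Z/Cz$. Take $Y=N_{21}^{\oplus2}\oplus Z^{\oplus2}$, mapping by the map in (K2) and by $(\psi_1,\psi_2)$. Maps from non-simple summands of $\overline U$ factor through $N_{21}^{\oplus2}$, so $\rho$ has the required property.

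The lowest component of $L$ is spanned by the two copies of $z$. Since $(Z^+)^{\oplus2}\to K$ factors through $N_{21}^{\oplus2}$, we have $L^+\cong N_{32}\oplus(Z^+)^{\oplus2}$.

Suppose that $U\neq C$ has a leading map to $L$. By \ref{lead}, $U=Z$ and the component in $Z^{\oplus2}$ is a pair of scalars $(\lambda_1,\lambda_2)\neq0$. Then $\lambda_1\psi_1+\lambda_2\psi_2$ factors through a homogeneous map $Z\to N_{21}^{\oplus2}$. For degree reasons this map kills $z$. By (K1) it then vanishes on the summand $K^{\oplus2}$ of $Z/Cz$, a contradiction. So $(\dagger)$ applies with $Y'=C^{\oplus2}$. \hfill$\Box$

\section{A lower bound}
{\small In this section $K$ has characteristic $p$, and $C=\Gamma_1\otimes\cdots\otimes\Gamma_r$ with $\Gamma_i=K[x_i]/(x_i^{a_i})$. Here $a_1\geq\dots\geq a_r\geq2$ are powers of $p$, so that $C$ is the group algebra of $\prod_i\ZZ/a_i$. We compose ghosts coming from a family of modules with ghosts coming from cohomology operators.}

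\begin{num}\st{Theorem} We have $\dim\stmod C\geq r-1$. Moreover, $\dim\stmod C\geq r$ in each of the following cases:
\begin{itemize}
\item[(a)] $r\geq2$ and $a_1\geq2a_1/a_2+2$,
\item[(b)] $r\geq3$ and $a_1=a_2=a_3=3$.
\end{itemize}
\label{lower}\end{num}

The first assertion is known (see \cite{O1}, \cite{BIKO}), and the proof below includes it.

Each $\Gamma_i$ has a free bimodule resolution of period two, with all terms of rank one. Let $\chi_i$ be the Hochschild class of degree two given by the periodicity, and let $\HH=K[\chi_1,\dots,\chi_r]$. This ring acts centrally on the derived category of $C$.

The tensor product of the resolutions shows that $\Ext_C^*(X,Y)$ is the cohomology of a complex $\mathcal C(X,Y)$ of the following kind. Its underlying space is $\Hom_K(X,Y)$ tensored with a graded free $\HH$-module of rank $2^r$. Its differential is $\HH$-linear and depends polynomially on the matrices by which the $x_i$ act on $X$ and $Y$. In particular, $\Ext_C^*(X,Y)$ is finitely generated over $\HH$, and the same follows for bounded complexes $X,Y$.

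Fix $0\leq q<r$ and $1\leq\ell\leq a_1$, and put $w_j=a_1/a_j$. For $u=(u_2,\dots,u_{q+1})\in K^q$, let $N_u$ be the space $K[s]/(s^\ell)$ with the action
\[
x_1\mapsto s,\qquad x_j\mapsto u_js^{w_j}\quad(2\leq j\leq q+1),\qquad x_j\mapsto0\quad(j>q+1).
\]
Replacing $u_j$ by $u_j+\varepsilon$, where $\varepsilon^2=0$, gives a self-extension $\kappa_j(u)\in\Ext^1_C(N_u,N_u)$. We write $N=N_0$, $\kappa_j=\kappa_j(0)$ and $\kappa=\kappa_2\cdots\kappa_{q+1}$. For $q=0$ this means $\kappa=1$.

\begin{num}\st{Lemma} Every $C$-module $G$ has a twist $G'$ by an automorphism of $C$ such that all $\kappa_j$ are $G'$-ghosts.
\label{generic}\end{num}

\textit{Proof.} Let $R=K[u_2,\dots,u_{q+1}]$. The complexes $\mathcal C(G,N_u)$ are the fibres of a complex $\mathcal C$ of free $R$-modules which is finitely generated over $R\otimes\HH$. By generic freeness, the cokernel of its differential becomes free over $R$ after inverting some $0\neq g\in R$. The coboundaries of $\mathcal C_g$ are then a direct summand. Hence they are projective, and the cocycles are a direct summand as well.

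Choose $v\in K^q$ with $g(v)\neq0$. Then every cocycle of $\mathcal C(G,N_v)$ lifts to a cocycle of $\mathcal C_g$, and so to each first order deformation. Thus the connecting homomorphisms given by the $\kappa_j(v)$ vanish on $\Ext^*_C(G,N_v)$.

Since $a_j$ is a power of $p$, the substitutions $x_j\mapsto x_j-v_jx_1^{w_j}$ for $2\leq j\leq q+1$ define an automorphism of $C$. Twisting by it carries the family $N_{v+u}$ to the family $N_u$. It therefore carries $\kappa_j(v)$ to $\kappa_j$. \hfill$\Box$

\begin{num}\st{Lemma} Let $\HH'$ be a quotient of $\HH$ by some of the $\chi_i$, with $c\geq1$ variables remaining. Suppose that there is an $\HH$-linear map $\tau:\Ext_C^*(N,N)\to\HH'$ with $\tau(\kappa)=1$. Then $\dim\stmod C\geq q+c-1$.
\label{criterion}\end{num}

\textit{Proof.} Suppose that $\langle G\rangle_{q+c-1}=\stmod C$ for a module $G$. This property is preserved by twisting. By \ref{generic} we may therefore assume that all $\kappa_j$ are $G$-ghosts.

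Starting with $X_0=N$, we construct linear forms $\zeta_i\in\HH$ and triangles
\[
X_i\xrightarrow{\ \theta_i\ }X_{i-1}\xrightarrow{\ \zeta_i\ }X_{i-1}[2]\longrightarrow X_i[1]\qquad(1\leq i\leq c-1).
\]
We require that $\zeta_1,\dots,\zeta_i$ have linearly independent images in $\HH'$. We also require that $\zeta_i$ lies in no associated prime of $\Ext^*(G,X_{i-1})\oplus\Ext^*(X_{i-1},N)$ other than $(\chi_1,\dots,\chi_r)$. These conditions exclude finitely many proper subspaces of the space of linear forms, so they can be met.

In large degrees $\zeta_i$ acts injectively on both modules. By the long exact sequences, $\theta_i$ is a $G$-ghost, and in large degrees it identifies $\Ext^*(X_i,N)$ with $\Ext^*(X_{i-1},N)/\zeta_i$. Put $X=X_{c-1}$ and $\theta=\theta_1\cdots\theta_{c-1}$. In large degrees, composition with $\theta$ then identifies
\[
\Ext^*(N,N)/(\zeta_1,\dots,\zeta_{c-1})\quad\text{with}\quad\Ext^*(X,N).
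\]
Choose a linear form $\chi$ whose image in $\HH'$ is independent of those of the $\zeta_i$. Then $\tau(\chi^t\kappa)=\chi^t$ is not in $(\zeta_1,\dots,\zeta_{c-1})\HH'$. Hence $\chi^t\kappa\theta\neq0$ for all large $t$.

By centrality, $\chi^t\kappa\theta$ is the composite of $\chi^t:X\to X[2t]$ with a shift of $\kappa\theta$. So $\kappa\theta$ is not an $X$-ghost. But it is a composite of $q+c-1$ $G$-ghosts. This contradicts \ref{ghost}. \hfill$\Box$

\medskip
\textit{Proof of the theorem.} The K\"unneth isomorphism
\[
\Ext^*_C(N,N)\cong\Ext^*_{\Gamma_1}(N,N)\otimes\bigotimes_{i\geq2}\Ext^*_{\Gamma_i}(K,K)
\]
respects products and the action of $\HH$. Let $\xi_i\in\Ext^1_{\Gamma_i}(K,K)$ be the class of $K[x_i]/(x_i^2)$. Then $\kappa_j$ corresponds to $s^{w_j}\otimes\xi_j$. Up to sign, we obtain
\[
\kappa=s^{w_2+\dots+w_{q+1}}\otimes\xi_2\otimes\cdots\otimes\xi_{q+1}.
\]
Each $\Ext^*_{\Gamma_i}(K,K)$ is free over $K[\chi_i]$ with basis $1,\xi_i$.

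Suppose that $2\ell\leq a_1$. The minimal resolution of $N$ over $\Gamma_1$ has the differentials $x_1^\ell$ and $x_1^{a_1-\ell}$, both of which kill $N$, and $\chi_1$ induces its periodicity. So $\Ext^*_{\Gamma_1}(N,N)$ is free over $K[\chi_1]$, with a basis containing $1,s,\dots,s^{\ell-1}$. If $w_2+\dots+w_{q+1}<\ell$, then $\kappa$ belongs to an $\HH$-basis of $\Ext^*_C(N,N)$, and \ref{criterion} applies with $c=r$. The choice $q=0$, $\ell=1$ gives the first assertion. The choice $q=1$, $\ell=w_2+1$ gives (a).

In case (b) take $q=2$ and $\ell=3$. Now $\Ext^*_{\Gamma_1}(N,N)=K[s]/(s^3)$ is concentrated in degree zero. Thus $\Ext^*_C(N,N)$ is free over $\HH'=\HH/(\chi_1)$, and $\kappa=\pm s^2\otimes\xi_2\otimes\xi_3$ belongs to a basis. So \ref{criterion} applies with $c=r-1$ and gives the bound $r$. \hfill$\Box$

\section{Abelian groups and blocks}
{\small Again $K$ has characteristic $p$. We compare the bounds obtained so far and then transfer them to blocks. Two structure theorems are needed for a block $\mathcal B$ whose defect group $D$ is abelian of rank two. First, $\mathcal B$ is stably equivalent of Morita type to its Brauer correspondent (Rouquier \cite[6.3]{R1}, see also \cite[Theorem A.2]{Li}). Second, this correspondent is Morita equivalent to a twisted group algebra $K_\alpha(D\rtimes I)$, where $I$ is a $p'$-subgroup of $\operatorname{Aut}D$ (K\"ulshammer \cite{Ku}). Stable equivalences of Morita type preserve the representation dimension (Xi \cite{X2}).}

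\begin{num}\st{Theorem} Let $P$ be an abelian $p$-group of rank $r\geq1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\repdim KP=r+1$,
\item[(ii)] $\dim\stmod KP=r-1$,
\item[(iii)] $P$ is cyclic, or $P\cong(\ZZ/2)^{r-1}\times\ZZ/2^m$ with $m\geq1$, or $P\cong(\ZZ/3)^2$.
\end{itemize}
\label{groups}\end{num}

\textit{Proof.} $(i)\Rightarrow(ii)$ This follows from $(\ast)$ and the first assertion of \ref{lower}.

$(ii)\Rightarrow(iii)$ Write $P=\prod\ZZ/a_i$ as in Section 5, and assume $r\geq2$. Condition (a) of \ref{lower} says that $a_1(1-2/a_2)\geq2$. It holds if $a_2\geq4$, and also if $a_2=3$ and $a_1\geq9$. If $a_1=a_2=3$ and $r\geq3$, then (b) holds. So (ii) leaves only the cases $a_2=2$ and $P\cong(\ZZ/3)^2$.

$(iii)\Rightarrow(i)$ By $(\ast)$ and \ref{lower} we only need the upper bound. For the first two types of groups apply \ref{A1} with $b=a_1$ and
\[
E=K[y_1,\dots,y_{r-1}]/(y_1^2,\dots,y_{r-1}^2),
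\]
so that $k=r-1$. For $(\ZZ/3)^2$ apply \ref{33}. \hfill$\Box$

\begin{num}\st{Theorem} Let $\mathcal B$ be a block with abelian defect group $D$. Then $\repdim\mathcal B=3$ if and only if $D\cong\ZZ/2\times\ZZ/2^m$ with $m\geq1$, or $D\cong(\ZZ/3)^2$.
\label{blocks}\end{num}

\textit{Proof.} ``$\Rightarrow$'' The $KD$-bimodule $\mathcal B$ is projective on each side and has $KD$ as a direct summand. So restriction is an exact functor $\stmod\mathcal B\to\stmod KD$, and every $KD$-module $Y$ is a summand of the restriction of $\mathcal B\otimes_{KD}Y$. Together with $(\ast)$ this gives
\[
\dim\stmod KD\leq\dim\stmod\mathcal B\leq1 .
\]
The group $D$ is not cyclic, since $\mathcal B$ has infinite representation type. By \ref{lower} it has rank two and $\dim\stmod KD=1$. Now \ref{groups} applies.

``$\Leftarrow$'' The block has infinite representation type, so it is enough to show $\repdim\Lambda\leq3$ for $\Lambda=K_\alpha(D\rtimes I)$. If $D\cong\ZZ/2\times\ZZ/2^m$ with $m\geq2$, then $\operatorname{Aut}D$ is a $2$-group. Thus $I=1$, and \ref{groups} applies.

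Now let $D\cong(\ZZ/p)^2$ with $p=2$ or $3$, and let $\m$ be the radical of $KD$. Choose a basis $x,y$ of an $I$-stable complement of $\m^2$ in $\m$. Then $KD=K[x,y]/(x^p,y^p)$, and $I$ acts by linear substitutions. For $p=2$ let $M=KD\oplus\m\oplus\m^2$, and for $p=3$ let $M$ be the module of \ref{33}. In both cases $\gldim\End(M)\leq3$, by \ref{powers} and \ref{33}. Every summand of $M$ is isomorphic to its twists by $I$. For $Z$ this holds because $\mu$ is the multiplication map $H\otimes(Kx+Ky)\to\m^2$.

We finish with an induction argument as in Bergh and Erdmann \cite{BE}. The functor $\Ind=\Lambda\otimes_{KD}-$ is left and right adjoint to $\Res$, and $\Res\Ind M\in\add M$. For a $\Lambda$-module $X$, choose an exact sequence $0\to M_1\to M_0\to\Res X\to0$ with $M_1\in\add M$ and $M_0\to\Res X$ an approximation. Since
\[
\Hom_\Lambda(\Ind M,\Ind-)\cong\Hom_{KD}(\Res\Ind M,-),
\]
the induced sequence shows that $\Ind\Res X$ is resolvable for the generator $\Ind M$. As $p\nmid|I|$, the module $X$ is a summand of $\Ind\Res X$. Hence $\Hom_\Lambda(\Ind M,X)$ has projective dimension at most one. By \ref{sink} we get $\gldim\End_\Lambda(\Ind M)\leq3$. \hfill$\Box$

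\begin{num}\st{Remark} \normalfont
(a) For $p\geq5$ no block at all has representation dimension three. Indeed, a non-cyclic defect group contains $(\ZZ/p)^2$, and the restriction argument in \ref{blocks} applies to this subgroup as well.

(b) Xi \cite{X1} showed that $\repdim(\Lambda\otimes\Lambda')\leq\repdim\Lambda+\repdim\Lambda'$. With \ref{groups} this gives the exact value $r+2$ for the groups
\[
(\ZZ/2)^{r-2}\times\ZZ/2^m\times\ZZ/2^{m'}\ \ (m,m'\geq2),\qquad(\ZZ/3)^2\times\ZZ/3^m\ \ (m\geq1),\qquad(\ZZ/3)^4 .
\]
It also improves the upper bound for $(\ZZ/3)^r$ from $2r$ to $\lceil3r/2\rceil$.

(c) We do not determine the representation dimension of every abelian $p$-group. For example, for $(\ZZ/3)^5$ the results above leave the values $7$ and $8$.
\end{num}

\end{document}
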